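\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\numberwithin{equation}{subsection}

\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\FF}{\mathbf F}
\newcommand{\OO}{\mathscr O}
\newcommand{\II}{\mathscr I}
\newcommand{\KK}{\mathscr K}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gb}{\mathfrak b}
\newcommand{\go}{\mathfrak o}
\newcommand{\hR}{\widehat R}
\newcommand{\Dbc}{D^b_c}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fil}{Fil}

\title{The finiteness theorem in \'etale cohomology without hypothesis on the formal fibres}
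\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

A noetherian scheme is quasi-excellent when two conditions hold: its formal fibres are geometrically regular, and it is J-2, that is, every scheme of finite type over it has an open regular locus. Gabber's finiteness theorem \cite[XIII 1.1.1]{ILO} assumes both. We show that the first can be dropped altogether, and that the second is needed only in positive codimension.

\begin{thm}\label{A}
Let $S$ be a noetherian scheme whose nowhere dense closed subschemes are J-2, for instance any noetherian J-2 scheme. Let $f:X\to Y$ be a morphism of $S$-schemes of finite type, $n$ an integer invertible on $S$, and $\mathscr F$ a constructible sheaf of $\ZZ/n\ZZ$-modules on $X$. The sheaves $R^qf_*\mathscr F$ are constructible, and almost all of them are zero.
\end{thm}

This was known for $S$ excellent of characteristic zero (Artin \cite[XIX]{SGA4}), for $S$ regular of dimension $\le1$ (Deligne \cite[1.1]{De}), and, by Gabber, for $S$ quasi-excellent, or of dimension $1$, or local of dimension $2$ \cite[XIII 1.1.1, 2.3.1]{ILO}. As local schemes of dimension $\le 1$ are J-2, Theorem \ref{A} contains all these cases. It is deduced from a statement in which nothing is asked of the ambient scheme:

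\begin{thm}\label{B}
Let $X$ be a noetherian scheme on which $n$ is invertible, and $j:U\to X$ an open immersion whose complement $Z$ is J-2. Then $Rj_*$ sends $\Dbc(U,\ZZ/n\ZZ)$ into $\Dbc(X,\ZZ/n\ZZ)$.
\end{thm}

When $Z$ is quasi-excellent, Theorem \ref{B} follows from published results. The completion of an affine $X$ along $Z$ is then quasi-excellent (Nishimura--Nishimura and Gabber, see \cite{KS}), and one combines Gabber's theorem with the comparison theorem of \cite{Fu}. This gives Theorem \ref{A} for those $S$ which admit a stratification by quasi-excellent schemes. To my knowledge it is the most that the literature provides; a scheme covered by Theorem \ref{A} and having no such stratification is given in \ref{new}.

In general the completion along $Z$ is not quasi-excellent, even after $Z$ has been shrunk. Our main point is that it becomes so in the limit. For $z\in X$, let $\OO^\dagger_{X,z}$ be the local ring at $z$ of the formal completion of $X$ along $\overline{\{z\}}$. Say that $z$ \emph{satisfies} (J) if every integral scheme of finite type dominating $\overline{\{z\}}$ has a non-empty regular open subset.

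\begin{thm}\label{C}
Let $z$ be a point of a noetherian scheme $X$. If $k(z)$ has characteristic zero, or if $z$ satisfies \textup{(J)}, then $\OO^\dagger_{X,z}$ is excellent.
\end{thm}

There are three steps.

(A) \emph{Residue characteristic $p$} (\S2). As in the work of Rotthaus on completions \cite{Ro2}, the problem is to show that equations for the singular locus of a complete ring come from a smaller ring. Condition (J) yields a statement of Sard type, with which we descend the Jacobian ideals and certain Frobenius roots.

(B) \emph{Residue characteristic zero} (\S3). No such statement is available here. We use instead the weighted centres of Abramovich--Temkin--W\l odarczyk \cite{ATW} and McQuillan \cite{Mc}. These are known to descend from the completion of an excellent local ring \cite{Mc,Te}. We prove directly that they descend to $\OO^\dagger_{X,z}$, and deduce excellence from this.

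(C) \emph{Uniformization and purity} (\S4). Gabber's prime-to-$\ell$ uniformization now applies to $\OO^\dagger_{X,z}$, and we adapt his argument of \cite[XIII \S3]{ILO}.

Gabber's example \cite[XIX]{ILO} shows that the J-2 hypothesis cannot simply be omitted. Two natural weakenings of it fail as well (\S5):

\begin{thm}\label{D}
Let $\ell$ be a prime number.

\textup{(i)} There are a regular local $\QQ$-algebra $A$ of dimension $3$ and an open immersion $j:U\to\Spec A$ such that $R^3j_*\FF_\ell$ is not constructible.

\textup{(ii)} For each prime $p\neq\ell$, there are a regular noetherian $\FF_p$-scheme $S$ of dimension $2$, all of whose closed subschemes have an open regular locus, and a morphism of finite type $f:U\to S$, such that $R^3f_*\FF_\ell$ is not constructible.
\end{thm}

Part (i) answers the question raised in \cite[XIII 2.3.2]{ILO}. We do not obtain a necessary and sufficient condition on an individual scheme. For example, the affine line over a noetherian curve which is not J-2 satisfies the conclusion of Theorem \ref{A} but not its hypothesis.

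References to \cite{ILO} follow the numbering of its arXiv version.

\section{Local rings of formal completions}

\subsection{}
Every point of a J-2 closed subscheme satisfies (J). The condition depends only on a dense open subset of $\overline{\{z\}}$, and it passes to the points above $z$ in any $X$-scheme of finite type.

\subsection{Notation}\label{not}
Let $A$ be a noetherian ring, $\p$ a prime ideal, $B=A/\p$, and $K$ the fraction field of $B$. For $b\in A-\p$ let $A_{\{b\}}$ be the $\p$-adic completion of $A[1/b]$. The ring $\OO^\dagger_{\Spec A,\p}$ is
\[
R=A^\dagger_\p=\varinjlim_b A_{\{b\}}.
\]
It is a noetherian local ring whose completion $\hR$ is that of $A_\p$ \cite[$0_{\rm I}$ 7.6.17--18]{EGA}. It is henselian, since the pairs $(A_{\{b\}},\p A_{\{b\}})$ are.

To \emph{shrink} $A$ is to replace it by some $A_{\{b\}}$. This does not change $R$, and it replaces $A/\p^n$ by $(A/\p^n)[1/b]$. Data of finite presentation over $R$ come from $A$ after shrinking. By generic freeness, a finite $\gr_\p A$-module becomes flat over $B$ after shrinking. Until the end of \S3 we assume that $A$ is $\p$-adically complete and that $\gr_\p A$ is flat over $B$. In particular $A/\p^n\subset\hR/\p^n\hR$.

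Let $A'$ be a finite $A$-algebra. For suitable $b$, the set $V(\p A')\cap D(b)$ is the disjoint union of the $V(\p')\cap D(b)$, with $\p'$ above $\p$. As $b$ varies, these are cofinal among the dense open subsets of the $V(\p')$. Therefore
\begin{equation}\label{finite}
R\otimes_AA'=\prod_{\p'}A'^\dagger_{\p'}.
\end{equation}

\begin{lemma}\label{red}
To prove Theorem \ref{C}, it suffices to show, under its hypotheses, that $\hR$ is regular at every prime $Q$ with $Q\cap R=0$ whenever $R$ is a domain.
\end{lemma}

\begin{proof}
By \eqref{finite}, a domain finite over $R$ is again of the form $A'^\dagger_{\p'}$, and $\p'$ inherits the hypothesis. The generic formal fibres of these domains include the base changes of all formal fibres of $R$ by finite field extensions. So $R$ has geometrically regular formal fibres. Being henselian, it is excellent \cite[I 6.3]{ILO}.
\end{proof}

We say that an ideal of $\hR$, or a coherent ideal on $X\otimes_A\hR$ for an $A$-scheme $X$, \emph{descends} if it is extended from $R$, or from $X\otimes_AR$.

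\begin{lemma}\label{desc}
Let $X$ be proper over $A$, and $\II$ a coherent ideal on $X\otimes_A\hR$. Let $\II_n\subset\OO_X$ be the contraction of $\II+\p^n$. Each of the following conditions implies that $\II$ descends.

\textup{(i)} After shrinking, $\II_n=\II_{n+1}+\p^n\OO_X$ for all $n$.

\textup{(ii)} For each $x\in X$ above $\p$, the ideal $\II\widehat\OO_{X,x}$ is extended from $\OO^\dagger_{X,x}$.
\end{lemma}

In (ii) we use that $X$ and $X\otimes_A\hR$ have the same completed local rings above $\p$.

\begin{proof}
The formation of $\II_n$ commutes with shrinking, and $\II_n$ generates $\II+\p^n$. Under (i), the $\II_n$ define a closed formal subscheme. It is algebraizable \cite[III 5.1.8]{EGA}, and the resulting ideal generates $\II$ modulo all powers of $\p$, hence generates $\II$.

Assume (ii). Let $\Gamma$ be the set of points of $X\otimes_AB$ at which all the equalities of (i) hold. We claim that for each $x$ above $\p$, the set $\Gamma$ contains a dense open subset of $\overline{\{x\}}$.

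Choose an affine neighbourhood $\Spec C$ of $x$, with $x$-adic completion $C^*$, such that $\II\widehat\OO_{X,x}$ is generated by an ideal $\gb\subset C^*$. The ideals $\II_nC^*$ and $\gb+\p^nC^*$ have the same localization at $x$, since they agree in $\widehat\OO_{X,x}$.

Their associated primes lie in a finite set $\Phi$ independent of $n$. Indeed, the $\p$-adic graded rings of $(C\otimes_A\hR)/\II$ and of $C^*/\gb$ are noetherian, so they have finitely many associated primes over $C$ and $C^*$ respectively. Moreover $C/\II_n$ embeds in $(C\otimes_A\hR)/(\II+\p^n)$, and $C\to C^*$ is flat.

Remove from $V(x)$ the sets $V(\q)$ with $\q\in\Phi$ and $\q\not\subset x$. At a remaining point $y$, both ideals of $C^*_y$ are contracted from $C^*_x$, so they are equal. Hence $y\in\Gamma$, by faithful flatness of $C_y\to C^*_y$. This proves the claim.

By noetherian induction on the fibre above $\p$, the set $\Gamma$ contains a constructible set containing this fibre. The image of the complement is not dense in $\Spec B$, which gives (i).
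\end{proof}

\section{Excellence in residue characteristic $p$}

\subsection{Derivations and Cartier maps}\label{ops}
Let $\go$ be $\FF_p$ or $\ZZ_p$. Let $P=W[[T_1,\dots,T_e]]$, where $W$ is a field of characteristic $p$ in the first case, and a complete discrete valuation ring with uniformizer $p$ in the second. Write $\m$ for the maximal ideal and $k$ for the residue field.

The ring $P$ is formally smooth over $\go$. Hence $\Omega_P\otimes P/\m^n$ is free over $P/\m^n$ \cite[$0_{\rm IV}$ 20.4.9]{EGA}, and every derivation $P\to P/\m^n$ lifts to a derivation of $P$. Call $u_1,\dots,u_m\in P$ \emph{independent} if the $du_i$ are linearly independent in $\Omega_P\otimes k$. In that case there are derivations of $P$ with arbitrarily prescribed values on the $u_i$.

Suppose $\go=\FF_p$. A \emph{Cartier map} is an additive map $\varphi:P\to P$ with $\varphi(a^pf)=a\varphi(f)$. Call a monomial \emph{reduced} if its exponents are $<p$. Every $f\in P$ is uniquely a convergent sum $\sum f_\mu^p\mu$, over the reduced monomials $\mu$ in the $T_j$ and a $p$-basis of $k$. The maps $f\mapsto f_\mu$ are Cartier maps. In particular $f\in\gb^{[p]}$, where $\gb$ is generated by the $\varphi(f)$.

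If the $u_i$ are independent, there are Cartier maps with arbitrarily prescribed values on the reduced monomials $u^\alpha$. Indeed, a relation $\sum c_\alpha^pu^\alpha\in\m^{[p]}$ forces all $c_\alpha$ into $\m$: otherwise, take $\alpha$ maximal with $c_\alpha$ a unit and apply $D^\alpha$, where the derivations $D_i$ are dual to the $u_i$. So the matrix $((u^\alpha)_\mu)$ has an invertible maximal minor.

For an ideal $\ga\subset P$ and an integer $c\ge0$, we define two ideals of $P/\ga$:
\begin{itemize}
\item $\Delta_c(\ga)$ is generated by the $c\times c$ determinants $\det(D_if_j)$, where $f_j\in\ga$ and the $D_i$ are derivations of $P$;
\item if $\go=\FF_p$, $\tau_c(\ga)$ is generated by the $\varphi(f)$, where $f\in\ga^c$ and $\varphi$ is a Cartier map. It is the image of the Frobenius root of $\ga^c$ in the sense of \cite{BMS}.
\end{itemize}
Both are the unit ideal for $c=0$, and zero for $c$ large.

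\begin{lemma}\label{jac}
Let $Q\subset P$ be a prime of height $h$, with $p\notin Q$ if $\go=\ZZ_p$. Then $\Delta_h(Q)\neq0$.
\end{lemma}

\begin{proof}
For $\go=\FF_p$ this is Nagata's Jacobian criterion \cite[$0_{\rm IV}$ 22.7.3]{EGA}. For $\go=\ZZ_p$, the ring $P/Q$ is finite and generically separable over a subring $W[[u_1,\dots,u_{e-h}]]$. A $k(Q)$-linear combination of the $\partial/\partial T_j$ which kills $Q$ and the $u_i$ is therefore zero. So the combinations which kill $Q$ form a space of dimension $\le e-h$.
\end{proof}

From now until the end of \S2, we take the notation of \ref{not} and assume that $K$ has characteristic $p$ and that $\p$ satisfies (J).

\begin{lemma}\label{sard}
Let $b_1,\dots,b_m\in B$ be $p$-independent in $K$. After shrinking, $B$ is regular and the $db_i$ are linearly independent in $\Omega_B\otimes k(y)$ for every $y\in\Spec B$.
\end{lemma}

\begin{proof}
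The ring $B'=B[U_1,\dots,U_m]/(U_i^p-b_i)$ is a domain, finite free over $B$. By (J) we may assume that $B$ and $B'$ are regular. Let $\q\subset B[U]$ be the point of $\Spec B'$ above $y$. The $U_i^p-b_i$ are then linearly independent in the cotangent space at $\q$. That space embeds in $\Omega_{B[U]}\otimes k(\q)$, because $k(\q)$ is separable over $\FF_p$. The image of $U_i^p-b_i$ is $-db_i$.
\end{proof}

Put $\go=\FF_p$ if $pR=0$, and $\go=\ZZ_p$ otherwise. After shrinking, $A$ is an $\go$-algebra. Choose generators $t_1,\dots,t_e$ of $\p$. Write $\hR=P/\ga$, with $P=W[[T_1,\dots,T_e]]$ as in \ref{ops} and $T_j\mapsto t_j$.

\begin{proposition}\label{pdesc}
The ideals $\Delta_c(\ga)$ descend, and so do the $\tau_c(\ga)$ if $\go=\FF_p$.
\end{proposition}

\begin{proof}
Let $J$ be one of these ideals. We may assume $B$ regular.

\emph{Step 1. Presentations at the other points.} Let $y\in\Spec B$. Let $\widehat A_y$ and $\widehat B_y$ be the completed local rings, and $L$ the fraction field of $\widehat B_y$. Write $\widehat A_y=P_y/\ga_y$ with $P_y=W_y[[S,T]]$ as in \ref{ops}. Here $T_j\mapsto t_j$, and the variables $S$ map to lifts of a regular system of parameters of $\widehat B_y$. Thus $\n=(p,T)$ is prime, with $P_y/\n=\widehat B_y$. Let $J_y\subset\widehat A_y$ be the ideal formed from $\ga_y$ as $J$ is formed from $\ga$.

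Let $P'$ be the completion of $(P_y)_\n$, and put $C=P'/\ga_yP'$. The homomorphism $\hR\to C$ is flat and local, $\p C$ is the maximal ideal, and the residue field is $L$. By formal smoothness, $P\to C$ lifts to a homomorphism $P\to P'$ fixing the $T_j$. This homomorphism preserves a regular system of parameters, so it is flat. The rings $P'/\ga P'$ and $C$ then both have the Hilbert function of $\hR$, whence $\ga P'=\ga_yP'$.

Note also that a $\p$-primary ideal of $A$ generates an ideal of $\widehat A_y$ which is primary for the prime $\p\widehat A_y$, hence contracted from $C$.

\emph{Step 2. We have $J_yC\subset JC$.} Derivations and Cartier maps of $P_y$ extend to $P'$. So it is enough to bound the values of such operators of $P'$ on $\ga P'$ and on $\ga^cP'$. For Cartier maps this follows from $\ga^c\subset\gb^{[p]}$, where $\gb\subset P$ is the inverse image of $\tau_c(\ga)$.

For derivations, let $f_1,\dots,f_s$ generate $\ga$. Let $M\subset P^s$ be the module of the vectors $(Df_j)$, for $D$ a derivation of $P$. If $D'$ is a derivation of $P'$, then $(D'f_j)\in P'M$. This holds modulo $\m^n$ for every $n$, since $\Omega_P\otimes P/\m^n$ is free and its coordinate forms lift to derivations of $P$. It therefore holds by Krull's theorem. The inclusion follows by taking minors.

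\emph{Step 3. Let $g\in J$ and $N\ge1$. After shrinking, there is for every $y$ an element of $J_y$ with the same image as $g$ in $C/\p^NC$.}

Write $g$ as a $P$-linear combination of determinants $\det(D_if_j)$, or of elements $\varphi(f_1\cdots f_c)$, with $f_j\in\ga$. Put $q=p^N$ and $N'=p(N+e)$. The subring of $P$ generated by the $T_j$, the $q$-th powers, and lifts of a $p$-basis of $K$ is dense. So each $f_j$ that occurs satisfies
\[
f_j\equiv G_j(\lambda,T,\gamma^q)\pmod{\m^{N'}}.
\]
Here $G_j$ is a polynomial over $\ZZ$, the finite family $\lambda=(\lambda_i)$ lifts $p$-independent elements of $K$, and $\gamma$ is a finite family in $P$.

Let $\Phi\subset P$ be the finite set consisting of the $\lambda_i$, the $\gamma_i$, the coefficients of the linear combination, and the values of the operators that occur. For derivations we take the values on $\lambda$ and $T$, and for Cartier maps the values on the reduced monomials in $\lambda$ and $T$. Shrink $A$ so that the image of $\Phi$ in $\hR/\p^{N'}\hR$ lies in $A/\p^{N'}$, and so that \ref{sard} holds for the residues of the $\lambda_i$.

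Now fix $y$. For $u\in\Phi$ choose $u_y\in P_y$ with the same image as $u$ in $C/\p^{N'}C$. Then $G_j(\lambda_y,T,\gamma_y^q)$ vanishes in $C/\p^{N'}C$, hence in $\widehat A_y/\p^{N'}\widehat A_y$. It is therefore congruent modulo $\n^{N'}$ to some $f_{j,y}\in\ga_y$.

The family $(\lambda_y,T)$ is independent in $P_y$, because the quotient of $\Omega_{P_y}\otimes k(y)$ by the $dT_j$ is $\Omega_B\otimes k(y)$. By \ref{ops}, each $D$ or $\varphi$ that occurs has a counterpart on $P_y$ with
\[
D_y(\lambda_{i,y})=(D\lambda_i)_y,\qquad D_y(T_j)=(DT_j)_y,\qquad
\varphi_y(\lambda_y^\alpha T^\beta)=\varphi(\lambda^\alpha T^\beta)_y .
\]

Modulo $\m^N$, the chain rule expresses $Df_j$ as a polynomial over $\ZZ$ in $T$ and the elements of $\Phi$, since derivatives of $q$-th powers are divisible by $p^N$. The same is true of $\varphi(f_1\cdots f_c)$: expand $\prod G_j$ on the reduced monomials in $\lambda,T$, and use $\m^{N'}\subset(\m^N)^{[p]}$. The same polynomials express $D_yf_{j,y}$ and $\varphi_y(f_{1,y}\cdots f_{c,y})$ modulo $\n^N$. Copying in $P_y$ the expression of $g$ thus gives the required element of $J_y$.

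\emph{Step 4. Conclusion.} Choose finitely many elements of $J$ whose initial forms generate its initial ideal in $\gr_\p\hR$. After shrinking, these forms lie in $\gr_\p A$, and the quotient $G$ of $\gr_\p A$ by the ideal they generate is flat over $B$. Apply Step 3 to these elements, with $N$ greater than their orders. With Step 2, we obtain for every $y$ homomorphisms
\[
G\otimes_B\widehat B_y\longrightarrow\gr_\p(\widehat A_y/J_y)\longrightarrow\gr_\p(C/JC)=G\otimes_BL .
\]
The first is surjective, and the composite is injective by flatness. So the second is injective, and $J_y+\p^n\widehat A_y$ is the contraction of $JC+\p^nC$.

Let $J_n\subset A$ be the contraction of $J+\p^n\hR$. By the last remark of Step 1, the contraction of $JC+\p^nC$ is also $J_n\widehat A_y$. Hence $J_n\widehat A_y=J_y+\p^n\widehat A_y$ for all $n$ and $y$, and \ref{desc}\,(i) applies.
\end{proof}

\subsection{Proof of Theorem \ref{C} in residue characteristic $p$}
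Let $R$ and $Q$ be as in \ref{red}, and write also $Q$ for the corresponding prime of $P$. By \ref{pdesc}, each $\Delta_c(\ga)$ or $\tau_c(\ga)$ is either zero or not contained in $Q$.

Let $r$ be the largest integer with $\Delta_r(\ga)\ne0$. There are $f_1,\dots,f_r\in\ga$, and $P_Q$-linear combinations $D_1,\dots,D_r$ of derivations of $P$, such that $D_if_j=\delta_{ij}$. So $\overline P=P_Q/(f_1,\dots,f_r)$ is regular, of codimension $r$ in $P_Q$. We show that $\ga\overline P=0$.

Suppose $\go=\ZZ_p$, so that $p\notin Q$. For a derivation $D$ of $P$, put $D'=D-\sum D(f_i)D_i$. This kills the $f_i$. It also preserves $\ga P_Q$, because $\Delta_{r+1}(\ga)=0$. By \ref{jac}, the $D'$ span the tangent space of $\overline P$. As the residue characteristic of $\overline P$ is zero, the order of any non-zero non-unit is lowered by some $D'$. A proper ideal stable under the $D'$ is therefore zero.

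Suppose $\go=\FF_p$. We first show that $\hR_Q$ is reduced, by the argument of Fedder's criterion \cite{Fe}. Let $c$ be the largest integer with $\tau_c(\ga)\ne0$, and choose $u\in\ga^c$ and $\varphi$ with $\varphi(u)\notin Q$. If $h^p\in\ga$, then $h\varphi(u)=\varphi(h^pu)\in\ga$, because $\tau_{c+1}(\ga)=0$. So $h\in\ga P_Q$, as claimed.

Now let $Q_0\subset Q$ be a minimal prime of $\ga$. Then $\ga P_{Q_0}=Q_0P_{Q_0}$, so $Q_0$ has height $\le r$ by \ref{jac}. But $Q_0P_Q$ contains the prime $(f_1,\dots,f_r)P_Q$, of height $r$. These two ideals are thus equal, and $\ga\overline P=0$.\qed

\section{Excellence in residue characteristic zero}

Lemmas \ref{exist}--\ref{funct} are forms of known properties of weighted centres \cite{ATW,Mc,Te}; for their construction from the Newton polyhedron, see also \cite{Br}. We give proofs because we need them for complete local rings with arbitrary residue fields.

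\subsection{Weighted filtrations}\label{filt}
Let $P$ be a complete regular local $\QQ$-algebra of dimension $e$, with maximal ideal $\m$ and residue field $K$. A \emph{weight} is a non-increasing sequence $w=(w_i)_{i\ge1}$ of rational numbers in $[0,1]$, with $w_i=0$ for $i>e$. Weights are ordered lexicographically. A \emph{block} of $w$ is a maximal set of indices on which $w$ is constant and non-zero.

For a regular system of parameters $x$, let $\Fil^a(x,w)$ be the ideal generated by the $x^\alpha$ with $\alpha\cdot w\ge a$. It equals $P$ for $a\le0$. If $y$ is another regular system of parameters with $y_i\in\Fil^{w_i}(x,w)$, then $y$ defines the same filtration: one inclusion is clear, and the colengths agree after adding any $\m^n$.

We say that $(x,w)$ is \emph{admissible} for a proper ideal $\ga$ if $\ga\subset\Fil^1(x,w)$. We call $w$ admissible if such an $x$ exists.

\begin{lemma}\label{exist}
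There is a smallest admissible weight $w(\ga)$. When $P$ and $\ga$ vary with $e$ bounded, the $w(\ga)$ contain no infinite strictly increasing sequence.
\end{lemma}

\begin{proof}
Put $w_0=1$. Suppose $w_1,\dots,w_j>0$ have been constructed, with $j<e$ and with $(w_1,\dots,w_j,w_j,\dots,w_j)$ admissible. Let $w_{j+1}$ be the infimum of the $\mu>0$ for which $(w_1,\dots,w_j,\mu,\dots,\mu)$ is admissible.

For fixed $x$, expansion in $K[[x]]$ shows that the condition on $\mu$ is to be at least as large as certain positive numbers of the form $(1-\sum_{i\le j}\alpha_iw_i)/n$, with $n\ge1$. All positive numbers of this form make up a set which depends only on $w_1,\dots,w_j$ and accumulates only at $0$. So either $w_{j+1}$ lies in this set and the infimum is attained, or $w_{j+1}=0$.

In the second case, consider the equations $f=\sum c_{f,\alpha}x^\alpha$ in the unknowns $c_{f,\alpha}$ and $x_1,\dots,x_j$. Here $f$ runs through generators of $\ga$, and $\alpha$ through the minimal exponents with $\sum_{i\le j}\alpha_iw_i\ge1$. These equations have solutions modulo every power of $\m$ in which $x_1,\dots,x_j$ are part of a regular system of parameters. By strong approximation \cite{PP}, a solution modulo a large enough power of $\m$ is congruent modulo $\m^2$ to an exact one. Thus $(w_1,\dots,w_j,0,\dots)$ is admissible.

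The weight so constructed is the smallest admissible one. The last assertion follows from the description of its entries.
\end{proof}

\subsection{Initial forms}\label{init}
Fix an admissible $(x,w)$ with $w=w(\ga)$, and let $r$ be the number of non-zero $w_i$. Grade $K[X]=K[X_1,\dots,X_r]$ by $\deg X_i=w_i$, and put $\partial_i=\partial/\partial X_i$. The \emph{initial form} of $\sum_{\alpha\cdot w\ge1}c_\alpha x^\alpha\in\ga$ is $\sum_{\alpha\cdot w=1}\bar c_\alpha X^\alpha\in K[X]$, where $\alpha\in\mathbf N^r$. Let $V$ be the vector space of these forms. Every graded change of the variables $X$ is induced by a change of $x$ which preserves the filtration.

\begin{lemma}\label{full}
Let $I=\{j+1,\dots,j'\}$ be a block, of weight $\omega$. Let $V_I$ be the span of the $\partial^\alpha H$, where $H\in V$, $\alpha\in\mathbf N^{j'}$ and $\alpha\cdot w=1-\omega$. For each $i\in I$, the space $V_I$ contains an element $X_i+h_i(X_{j'+1},\dots,X_r)$.
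\end{lemma}

\begin{proof}
An element of $V_I$ has degree $\omega$. So it is a linear form in the $X_i$, $i\in I$, plus a polynomial in the later variables. Suppose that the linear forms so obtained do not span. After a linear change, none of them involves $X_{j'}$. Then no element of $V$ contains a monomial in $X_1,\dots,X_{j'}$ divisible by $X_{j'}$.

Write generators of $\ga$ as finite sums $\sum_{\alpha\cdot w\ge1}c_\alpha x^\alpha$. A term with $\alpha\cdot w=1$ and $\alpha_{j'}>0$ involves a later variable or has $c_\alpha\in\m$. Hence $(w_1,\dots,w_{j'-1},\omega-\varepsilon,\dots,\omega-\varepsilon)$ is admissible for small $\varepsilon>0$. This contradicts the minimality of $w$.
\end{proof}

\begin{lemma}\label{rigid}
\textup{(i)} Let $P''$ be a completed local ring of an \'etale $K[X]$-algebra. Let $(y,w')$ be admissible for $VP''$, with $w'\le w$. Then $w'=w$, the $X_i$ form a regular system of parameters of $P''$, and $\Fil(y,w)=\Fil(X,w)$.

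\textup{(ii)} A homogeneous $K$-derivation $\theta$ of $K[X]$ of negative degree which kills $V$ is zero.
\end{lemma}

\begin{proof}
(i) Write $\Fil=\Fil(y,w')$. We treat the blocks in order, allowing graded changes of $X$ and changes of $y$ which preserve $\Fil$. Suppose that $w'_i=w_i$ and $y_i=X_i$ for $i\le j$. Let $I=\{j+1,\dots,j'\}$ be the next block, of weight $\omega$.

We have $w'_i\le\omega$ for $i>j$. Hence $\partial_l\Fil^a\subset\Fil^{a-w_l}$ for $l\le j'$, and so $V_I\subset\Fil^\omega$. By \ref{full}, after a graded change of the variables of $I$, we have $X_i\in\Fil^\omega$ for $i\in I$.

The elements $X_1,\dots,X_{j'}$ now lie in the maximal ideal. They are independent modulo its square, as they have dual derivations. So at least $j'$ of the $w'_i$ are $\ge\omega$. Hence $w'_i=\omega$ on $I$, and $w'_{j'+1}\le w_{j'+1}<\omega$. By \ref{filt} we may replace $y_i$ by $X_i$ for $i\in I$. After the last block we are done, since $\dim P''\le r$.

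(ii) The automorphism $\exp\theta$ of $K[X]$ fixes the elements of $V$. Put $y_i=(\exp\theta)X_i$. Then $(y,w)$ is admissible for $V$ in the completion of $K[X]$ at the ideal $(y)$. By (i), this ideal is $(X)$ and $y_i\in\Fil^{w_i}(X,w)$. So the homogeneous component $\theta X_i$ of $y_i$ vanishes.
\end{proof}

\begin{lemma}\label{funct}
Let $P'\to P''$ be a local homomorphism of complete regular local $\QQ$-algebras, and $\ga'\subset P'$ a proper ideal. Then $w(\ga'P'')\le w(\ga')$.
\end{lemma}

\begin{proof}
Let $(y,w')$ be admissible for $\ga'$. If the $y_i$ of non-zero weight remain independent in $\m''/\m''^2$, then $w'$ is admissible for $\ga'P''$.

Otherwise, let $I$ be the first block in which a dependence appears. Let $\omega$ be its weight, and $\omega'<\omega$ the next value of $w'$. Reorder $I$ so that $y_1,\dots,y_j$ are independent in $P''$ and the remaining $y_i$, $i\in I$, lie in $(y_1,\dots,y_j)+\m''^2$. Complete $y_1,\dots,y_j$ to a regular system of parameters, and give the new parameters the weight $\max(\omega/2,\omega')$. This is admissible for $\ga'P''$ and smaller than $w'$.
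\end{proof}

We return to the notation of \ref{not}, with $K$ of characteristic zero. Write $\hR=P/\ga$, with $P$ as in \ref{filt}, and put $w=w(\ga)$. No hypothesis is made on the domain $B$.

\begin{proposition}\label{centre}
After shrinking, there is an admissible system of parameters for $w$ whose image in $\hR$ comes from $A$.
\end{proposition}

\begin{proof}
We write $x=(x_1,\dots,x_r)$ for the parameters of non-zero weight and $z$ for the others. The filtration depends only on $x$. An element of $A$ and a chosen lift to $P$ of its image in $\hR$ are denoted by the same letter. Let $N$ be a common denominator of the $w_i$. In $A$ as in $P$, put
\[
M_{n,a}=(z)^n\Fil^a(x,w)+(z)^{n+1}.
\]
This ideal depends on $x$ only modulo $(z)$.

\emph{Preparation.} Take an admissible system $(x^*,z^*)$, and approximate it to high order by a system $(x,z)$ coming from $R$. Then $x_i^*-x_i\in(z)+\Fil^2(x^*,w)$. Changing $x^*$ within its filtration, we may assume $x^*\equiv x$ modulo $(z)$.

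Let $H_1,\dots,H_m$ be a basis of $V$. For each $H=H_s$ there is a relation $\sum_{\alpha\cdot w\ge1}c_\alpha x^\alpha\in(z)\hR$ with $\sum_{\alpha\cdot w=1}\bar c_\alpha X^\alpha=H$. By flatness there is such a relation in $R$. Shrink $A$ so that $x,z$ lie in $A$ and generate $\p$, and so that these relations hold in $A$. In particular $H_s\in B[X]$.

For $a\in\frac1N\ZZ\cap[0,1)$, let $\Theta_a$ be the finite free module of $B$-derivations of $B[X]$ of degree $a-1$. By \ref{rigid}\,(ii), the map
\begin{equation}\label{split}
\Theta_a\longrightarrow (B[X]_a)^m,\qquad\theta\longmapsto(\theta H_1,\dots,\theta H_m)
\end{equation}
is injective over $K$. Shrink $A$ so that these finitely many maps have $B$-linear retractions. \emph{There will be no further shrinking.}

\emph{The induction.} For $n\ge1$ and $a\in\frac1N\ZZ\cap[0,1]$, consider the following two conditions.
\begin{enumerate}
\item For each $H=H_s$ there is a relation $\sum_{\alpha\cdot w\ge1}c_\alpha x^\alpha+g=0$ in $A$, with $g\in M_{n,a}$ and $\sum_{\alpha\cdot w=1}\bar c_\alpha X^\alpha=H$.
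\item In $P$, we have $\delta_i:=x_i^*-x_i\in M_{n,a-1+w_i}$ for all $i$.
\end{enumerate}
They hold for $(n,a)=(1,0)$. Assume that they hold for $(n,a)$, with $a<1$.

Let $Z$ be variables corresponding to $z$. Let $\theta_i\in K[X]_{a-1+w_i}\otimes K[Z]_n$ be the class of $\delta_i$; it is zero if $a-1+w_i<0$. Put $\theta=\sum\theta_i\partial_i$. Lifting the relation (1) to $P$ gives an element $f\in\ga$. We compute in two ways its class in
\[
(\Fil^1(x,w)+M_{n,a})/(\Fil^1(x,w)+M_{n,a+1/N})=K[X]_a\otimes K[Z]_n .
\]
On the one hand it is the class of $g$, which has coefficients in $B$. On the other hand $f=\sum_{\alpha\cdot w\ge1}c_\alpha^*(x+\delta)^\alpha$, and reduction modulo $(z)$ shows that the initial form of $f$ is $H$. As $\delta_i\delta_j\in(z)^{n+1}$, Taylor's formula shows that the class is $\theta H$. So all the $\theta H_s$ have coefficients in $B$. Thanks to the retraction of \eqref{split}, so has $\theta$.

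Lift the coefficients of $\theta_i$ to $A$, obtaining a polynomial $\tilde\theta_i$, and replace $x_i$ by $x_i+\tilde\theta_i(x,z)$. Then (2) holds for $(n,a+1/N)$. Since $\p=(x,z)$, we have $\p M_{n,a}\subset M_{n,a+1/N}$ in $A$. So Taylor's formula in $A$ shows that this replacement adds $g$ to $\sum c_\alpha x^\alpha$, modulo $M_{n,a+1/N}$. Thus (1) also holds for $(n,a+1/N)$.

When $a$ reaches $1$, absorb into the $c_\alpha$ the part of $g$ which lies in $(z)^n\Fil^1$. Absorb into $x_i^*$ the part of $\delta_i$ which lies in $(z)^n\Fil^{w_i}(x^*,w)$. Neither the $\bar c_\alpha$ nor the filtration of $x^*$ changes, and we obtain the conditions for $(n+1,0)$.

The successive $x$ converge in $A$, which is $\p$-adically complete, and in $P$. The successive $x^*$ have the same limit, and they all define the same filtration. So the limit is admissible.
\end{proof}

\begin{proposition}\label{sing}
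The radical ideal of the singular locus $\Sigma$ of $\Spec\hR$ descends.
\end{proposition}

\begin{proof}
We argue for all $(A,\p)$ and all presentations $\hR=P/\ga$. We use induction on $e=\dim P$ and, for fixed $e$, descending induction on $w=w(\ga)$, as \ref{exist} allows.

The case $\ga=0$ is trivial. If $\ga\not\subset\m^2$, there is a presentation with smaller $e$. So assume $0\ne\ga\subset\m^2$, and choose $(x,z)$ as in \ref{centre}. Then $w_1\le1/2$, so $\ga\subset(x)^2$. Hence the regular subscheme $V(x)$ is contained in $\Sigma$.

\emph{The weighted blow-up.} Write $w_i=v_i/N$ with integers $v_i$ and $N$, and let $v$ be a common multiple of $v_1,\dots,v_r$. Let $E\to\Spec A$ be the blow-up of the ideal $(x_i^{v/v_i})_{i\le r}$, with its standard charts $E_j$. Let $Y_j$ be the spectrum of the $A$-subalgebra of $A[1/x_j][u]/(u^{v_j}-x_j)$ generated by $u$ and the $\xi_i=x_i/u^{v_i}$, $i\neq j$. Put $\xi_j=1$. The morphism $Y_j\to E_j$ is finite. After base change to $\hR$, it is \'etale and surjective over $x_j\ne0$.

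Let $y\in Y_j$ lie above $\p$. Then $\widehat\OO_{Y_j,y}=P'/\ga'$, where $P'$ is the completed local ring at $y$ of
\[
P[u,(\xi_i)_{i\ne j}]/(x_i-u^{v_i}\xi_i)_{i\le r}.
\]
The $r$ equations are part of a regular system of parameters, and the quotient of this ring by $(u,z)$ is $K[(\xi_i)_{i\ne j}]$. So $P'$ is regular, of dimension $\le e$.

If $f\in\ga$ has initial form $H$, then $f/u^N\in\ga'$, and $f/u^N\equiv H(\xi)$ modulo $(u,z)$. The homomorphism
\[
K[X]\longrightarrow K[(\xi_i)_{i\ne j},s^{\pm1}],\qquad X_i\longmapsto s^{v_i}\xi_i,
\]
is \'etale, and sends $H$ to $s^NH(\xi)$. Let $P''$ be the completed local ring of its target at the prime generated by $y$. We have a local homomorphism $P'\to P''$, with $VP''\subset\ga'P''$. As $X_j$ is a unit in $P''$, Lemmas \ref{funct} and \ref{rigid}\,(i) give
\[
w(\ga')\ge w(\ga'P'')>w .
\]
By induction, the radical ideal of the singular locus of $\widehat\OO_{Y_j,y}$ is extended from $\OO^\dagger_{Y_j,y}$.

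\emph{Descent.} Let $\Sigma'\subset E\otimes_A\hR$ be the reduced closure of $\Sigma-V(x)$. On $E_j\otimes_A\hR$, its ideal is obtained from the radical ideal of the singular locus of $Y_j\otimes_A\hR$ by saturating with respect to $u$ and then contracting. As $Y_j\otimes_A\hR$ is excellent, that radical ideal is compatible with completion at each $y$. Saturation and contraction commute with flat base change.

In view of \eqref{finite}, the ideal of $\Sigma'$ therefore satisfies \ref{desc}\,(ii), and it descends. So does the ideal of the schematic image of $\Sigma'$ in $\Spec\hR$. The radical ideal of $\Sigma$ is the intersection of the latter with $(x)\hR$, so it descends too.
\end{proof}

\subsection{End of the proof of Theorem \ref{C}}
Let $R$ and $Q$ be as in \ref{red}. The radical ideal of $\Sigma$ is non-zero, because a reduced noetherian ring is regular at its minimal primes. It is extended from $R$ by \ref{sing}, so it is not contained in $Q$.\qed

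\section{Proof of the finiteness theorem}

\subsection{Results used}\label{used}
Besides the theorems of \cite{SGA4} on proper morphisms, we use the following four results. Coefficients are killed by an integer invertible on the schemes considered, and all schemes are noetherian.

(a) \emph{Comparison with the completion} (Fujiwara, Gabber \cite[6.6.4]{Fu}). For a closed immersion $i:\Spec A/I\to\Spec A$, the complex $i^!\KK$ is unchanged when $A$ is replaced by its $I$-adic completion and $\KK\in D^+$ by its inverse image.

(b) \emph{Uniformization} (Gabber \cite[IX 1.1, II 3.2.3]{ILO}). Let $R$ be an excellent domain in which $\ell$ is invertible. There is a diagram $X'\leftarrow V\leftarrow W\to Y$ of $R$-schemes of finite type with the following properties: $X'$ is integral, proper and birational over $R$; $V\to X'$ is a Nisnevich covering; $W\to V$ is finite flat of degree prime to $\ell$; and $Y$ is regular.

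(c) \emph{Absolute purity} (Gabber \cite[XVI 2.3.1, 3.1.1]{ILO}). A regular immersion $i$ of codimension $c$ has a Gysin map $\Lambda\to i^!\Lambda(c)[2c]$, compatible with localization. It is an isomorphism at the points where source and target are regular.

(d) \emph{Generic constructibility} (Deligne \cite[1.9]{De}). Let $f$ be a morphism of schemes of finite type over a base $S$, and $\KK\in\Dbc$. Then $Rf_*\KK$ is in $\Dbc$ above a dense open subset of $S$.

\medskip
By d\'evissage, it suffices to prove Theorems \ref{A} and \ref{B} for $\Lambda=\FF_\ell$. Let $z\in X$, and let $i:Z\to X$ be its reduced closure. We call $\KK\in\Dbc(X)$ \emph{good at $z$} if $i^!\KK$ is in $\Dbc$ on a dense open subset of $Z$. The complexes which are good at $z$ form a thick subcategory.

\begin{lemma}\label{max}
Let $j:U\to X$ be an open immersion and $\KK\in\Dbc(U)$. Let $\Omega\subset X$ be the largest open subset on which $Rj_*\KK$ is in $\Dbc$. If $z$ is a maximal point of $X-\Omega$, some object of $\Dbc(X)$ is not good at $z$.
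\end{lemma}

\begin{proof}
Let $j':\Omega\to X$ be the inclusion and $\mathscr L=(Rj_*\KK)|\Omega$, so that $Rj_*\KK=Rj'_*\mathscr L$. Near $z$ the complement of $\Omega$ is $Z$, and $i^*Rj'_*\mathscr L=i^!j'_!\mathscr L[1]$. If $j'_!\mathscr L$ were good at $z$, then $z$ would belong to $\Omega$.
\end{proof}

\begin{theorem}\label{point}
If $z$ satisfies \textup{(J)}, every object of $\Dbc(X)$ is good at $z$.
\end{theorem}

\begin{proof}
We use induction on $d=\dim\OO_{X,z}$, for all $(X,z)$. The case $d=0$ is trivial. By induction, complexes supported on a closed subscheme of dimension $<d$ at $z$ are good.

\emph{Step 1. Reductions.} As a thick subcategory, $\Dbc(X)$ is generated by the $\pi_*\Lambda$ with $\pi$ finite \cite[IX 5.8]{SGA4}. Now $i^!$ commutes with $\pi_*$. Above a dense open subset of $Z$, the set $\pi^{-1}(Z)$ is the disjoint union of the closures of the points above $z$. These points satisfy (J), and their local rings have dimension $\le d$. So it suffices to treat the constant sheaf $\Lambda$.

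We may assume $X=\Spec A$. By \ref{used}\,(a), we may shrink $A$ in the sense of \ref{not}. Put $R=\OO^\dagger_{X,z}$. After shrinking, the irreducible components of $\Spec R$ come from closed subschemes which cover $X$ and meet pairwise in dimension $<d$ at $z$. So we may assume that $R$ is a domain.

By Theorem \ref{C}, $R$ is excellent. After shrinking, the diagram of \ref{used}\,(b) comes from a diagram of $X$-schemes of finite type
\[
X\xleftarrow{\ \pi\ }X'\longleftarrow V\xleftarrow{\ \rho\ }W\longrightarrow Y .
\]
We may assume that $\pi$ is proper, and is an isomorphism outside a closed subscheme of $X$ of dimension $<d$ at $z$. We may also assume that $V\to X'$ is \'etale, and that $\rho$ is finite flat of degree prime to $\ell$.

The fibres above $z$, and the completed local rings at their points, are the same over $X$ and over $R$. So $Y$ is regular at the points above $z$. Moreover, each $x\in X'$ above $z$ lifts to $V$ with the same residue field, and satisfies the dimension inequality
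\begin{equation}\label{dim}
\dim\OO_{X',x}+\operatorname{tr.deg}(k(x)/k(z))\le d .
\end{equation}
From now on we only replace $X$ by Zariski neighbourhoods of $z$. For an $X$-scheme $E$, let $i_E:Z_E\to E$ be the base change of $i$.

\emph{Step 2. We may assume $i_Y^!\Lambda\in\Dbc(Z_Y)$.} A point $y\in Y$ above $z$ satisfies (J) and has a regular local ring. So some dense open subset of $\overline{\{y\}}$ is regular and regularly immersed in $Y$, and $Y$ is regular at its points (cf.\ \cite[\S4]{KS}).

By noetherian induction on the fibre, we may thus assume that $Z_Y$ has a finite stratification by such subschemes $k_\beta:S_\beta\to Z_Y$. The complex $i_Y^!\Lambda$ is a successive extension of the $Rk_{\beta*}k_\beta^!i_Y^!\Lambda$. By \ref{used}\,(c), $k_\beta^!i_Y^!\Lambda$ is a twist and shift of $\Lambda$. We conclude by \ref{used}\,(d) over the base $Z$.

\emph{Step 3. The remaining locus in $X'$.} Apply \ref{max} to the sheaf $\Lambda$ on $X'-Z_{X'}$, and let $T=X'-\Omega$, with its reduced structure. Then $i_{X'}^!\Lambda$ is in $\Dbc$ outside $T$.

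By induction, a maximal point $x$ of $T$ above $z$ has $\dim\OO_{X',x}\ge d$. By \eqref{dim} it is closed in its fibre. So $T$ has a finite fibre above $z$. We may therefore assume that $T$ is finite over $Z$, and that $T\to X'$ lifts to $V$. Put $T'=T\times_VW$.

\emph{Step 4. Conclusion.} For an $X$-scheme $E$ and a morphism $h:S\to Z_E$, put
\[
\psi(S,E)=R(S\to Z)_*\,h^*i_E^!\Lambda\in D^+(Z).
\]
The base change maps make $\psi$ contravariant in $(S,E)$. Consider
\[
i^!\Lambda=\psi(Z,X)\xrightarrow{\alpha}\psi(Z_{X'},X')\xrightarrow{\beta}\psi(T,X')=\psi(T,V)\xrightarrow{\gamma}\psi(T',W).
\]

The cone of $\Lambda\to R\pi_*\Lambda$ is good at $z$ by induction. So we may assume that the cone of $\alpha$ is in $\Dbc$. The cone of $\beta$ is in $\Dbc$ by Step 3 and the properness of $\pi$. The trace of $\rho$ splits $\Lambda\to\rho_*\Lambda$, so $\gamma$ has a left inverse. Hence $\gamma\beta\alpha$ has a left inverse in the Verdier quotient $D^+(Z)/\Dbc(Z)$.

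On the other hand, $\gamma\beta\alpha$ factors through $\psi(T',Y)$. This complex is in $\Dbc$, by Step 2 and because $T'$ is finite over $Z$. So $i^!\Lambda$ is zero in the quotient. As $\Dbc(Z)$ is thick, it contains $i^!\Lambda$.
\end{proof}

\subsection{Proof of Theorems \ref{A} and \ref{B}}
Theorem \ref{B} follows at once from \ref{max} and \ref{point}.

For Theorem \ref{A} we may assume $Y$ affine and, by a finite \v Cech complex, $f$ separated. By Nagata compactification and the finiteness theorem for proper morphisms, we may assume that $f$ is an open immersion. By \ref{used}\,(d), the open set $\Omega$ of \ref{max} contains the fibres above the maximal points of $S$. All other points of $Y$ satisfy (J). So $\Omega=Y$, by \ref{max} and \ref{point}.\qed

\section{Examples and counterexamples}

\subsection{}\label{gys}
Cohomology is taken with coefficients in $\FF_\ell$, and Tate twists are ignored. Let $\Sigma$ be a strictly local noetherian scheme of dimension $2$ on which $\ell$ is invertible, and let $\Sigma^*$ be its punctured spectrum. Let $g$ be a function such that $C=V(g)\cap\Sigma^*$ is a reduced Cartier divisor. Purity gives an exact sequence
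\begin{equation}\label{seq}
H^1(C)\longrightarrow H^3(\Sigma^*)\longrightarrow H^3(\Sigma[1/g]).
\end{equation}
The first arrow is the product with the class in $H^2_C(\Sigma^*)$ which is the coboundary of the Kummer class of $g$. The group $H^3(\Sigma^*)$ is unchanged by completion, by \ref{used}\,(a). It has dimension $1$ if $\Sigma$ is regular.

\subsection{Proof of Theorem \ref{D}\,(i)}
We perform the dilatation of Nagata and Gabber \cite[XVIII-B, \S2]{ILO} along all curves at once, with a series of the kind used by Rotthaus \cite{Ro1}.

Let $O=\QQ[s,t]_{(s,t)}$, with fraction field $L$. Choose non-zero elements $h_1,h_2,\dots$ of the maximal ideal, such that each $h_{n+1}/h_n$ lies in the maximal ideal and every non-zero element of $O$ divides some $h_n$. The sums $\sum\varepsilon_nh_n\in\widehat O$, with $\varepsilon_n\in\{0,1\}$, are pairwise distinct. So one of them, $\phi$, is transcendental over the countable field $L$. In $E=\widehat O[y]$, put
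\[
\phi_n=\sum_{i<n}\varepsilon_ih_i,\qquad g=(y-\phi)^\ell,\qquad g_n=\frac{g-(y-\phi_n)^\ell}{h_n}.
\]
We have $g_n\in(h_{n+1}/h_n)g_{n+1}+O[y]$. So the polynomial rings $O[y,g_n]$ form an increasing sequence. Their union $D$ is flat over $O$, and
\[
D\otimes_OL=L[y,g],\qquad D/hD=(O/h)[y]\quad\text{for }0\ne h\in O .
\]

\emph{The homomorphism $D\to E$ is flat.} Its fibre at a prime $\q\neq0$ of $O$ is $k(\q)[y]\to(\widehat O\otimes k(\q))[y]$. Its generic fibre is the composite $L[y,g]\to L[y,\phi]\to(\widehat O\otimes L)[y]$. All these fibres are flat.

We show that $\operatorname{Tor}_i^D(M,E)=0$ for $i>0$ and $M$ killed by an ideal $\q$ of $O$, by noetherian induction on $\q$. We may assume $\q$ prime. The kernel and cokernel of $M\to M\otimes_Ok(\q)$ are filtered unions of modules killed by larger ideals. For $M\otimes_Ok(\q)$, the vanishing follows from the flatness of the fibre, as $D$ and $E$ are flat over $O$. This proves flatness.

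Let $A$ be the localization of $D$ at the maximal ideal $(s,t,y)$. It has a flat local homomorphism to $E_{(s,t,y)}$. So it is noetherian and regular, of dimension $3$. Let $j$ be the inclusion of $\Spec A[1/g]$ in $\Spec A$.

For a prime element $\pi\in O$, the ring $A/\pi A$ is a domain in which $g\ne0$. So the height one primes containing $g$ lie in the generic fibre over $O$, where $g$ is a variable. Thus $V(g)$ is generically reduced.

Choose $n$ with $\pi\mid h_n$, and put $\q_\pi=(\pi,y-\phi_n)A$. This is a prime of height two containing $g$. As $\pi$ varies, we get infinitely many such primes. Let $\Sigma$ be the strict localization at $\q_\pi$. The sequence $(\phi_n)$ is $\pi$-adically Cauchy, so $g$ becomes an $\ell$-th power on the completion of $\Sigma$. The first arrow of \eqref{seq} is therefore zero, and the stalk of $R^3j_*\FF_\ell$ at $\q_\pi$ is non-zero.

The stalks at primes of height $\le1$ vanish. But a constructible set which contains infinitely many primes of height two of $A$ also contains a prime of height $\le1$. So $R^3j_*\FF_\ell$ is not constructible.\qed

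\subsection{Thickenings of curves}\label{thick}
Let $k=\overline\FF_p=\{\alpha_1,\alpha_2,\dots\}$, and put $u_i=s-\alpha_i$. Let $K=k(s,\mathbf b)$, where $\mathbf b$ is a family of variables. Suppose given fields $k_i\supset k$ and $k[s]$-homomorphisms $e_i:k[s,\mathbf b]\to k_i[[u_i,t]]$ such that:
\begin{itemize}
\item[(a)] $e_i$ is injective modulo $t$, and its image modulo $(u_i,t)$ generates the field $k_i$;
\item[(b)] each non-zero polynomial is sent to a unit for almost all $i$.
\end{itemize}
Extend $e_i$ to $K[[t]]\to k_i((u_i))[[t]]$. Let $A\subset K[[t]]$ be the ring of the elements sent into $k_i[[u_i,t]]$ for all $i$. Let $v_i$ be the valuation of $K$ induced by $e_i$ modulo $t$, and $B$ the intersection of the valuation rings of the $v_i$.

Every $h\in K^*$ is a unit of $B$ times the finite product $\prod u_i^{v_i(h)}$. It follows that $B$ is a principal ideal domain, with maximal ideals $u_iB$ and completed local rings $k_i[[u_i]]$. In particular $K/B=\bigoplus_ik_i((u_i))/k_i[[u_i]]$.

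We have $A/tA=B$. Indeed, suppose that $a\in K[t]$ has integral image modulo $t^n$ under every $e_i$. By (b), the coefficient of $t^n$ in $e_i(a)$ is integral for almost all $i$. So we can make it integral for all $i$ by adding to $a$ an element of $t^nK$. In this way every element of $B$ lifts to $A$.

The ring $A$ is $t$-adically complete. So it is noetherian and regular of dimension $2$, with maximal ideals $(u_i,t)$ and completed local rings $k_i[[u_i,t]]$. For every prime $\q$ other than $0$ and $tA$, the ring $A/\q$ is semilocal of dimension $\le1$, hence J-2.

Thus every integral closed subscheme of $\Spec A$ is generically regular. By Nagata's criterion \cite[24.4]{Ma}, every closed subscheme has an open regular locus.

\subsection{Proof of Theorem \ref{D}\,(ii)}\label{ASch}
Take a single variable $b$. Choose $\gamma_i\in k[[u_i]]$ transcendental over $k(u_i)$, and put
\[
e_i(b)=\gamma_i^p-t^{p-1}\gamma_i .
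\]
Modulo $t$, this is F.~K.~Schmidt's construction of a non-excellent discrete valuation ring. To obtain \ref{thick}\,(b), enumerate the non-zero polynomials. Choose $\gamma_i(0)$ so that none of the first $i$ of them vanishes at $(\alpha_i,\gamma_i(0)^p)$, except those divisible by $u_i$.

Let $S=\Spec A$ and $X=\Spec A[v]/(v^p-t^{p-1}v-b)$. The divisor $t=0$ of $X$ is integral, and is finite and radicial over $\Spec B$. Let $j:U\to X$ be its complement. At the generic point of the divisor, $X$ is regular and $R^3j_*\FF_\ell$ vanishes.

Let $\Sigma$ be the strict localization of $X$ at the point above $(u_i,t)$. Its completion is defined by
\[
\prod_{a\in\FF_p}(v-\gamma_i-at)=0 .
\]
It is the union of $p$ regular surfaces through a common regular curve. The generic point of that curve has $\ell$-cohomological dimension $1$, so $H^3(\Sigma^*)$ has dimension $p$.

In \eqref{seq}, taken with $g=t$, the group $H^1(C)$ has dimension $1$. Hence $R^3j_*\FF_\ell$ is non-zero at every closed point of the divisor. Neither this sheaf nor its direct image on $S$ is constructible.\qed

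\subsection{A scheme with no quasi-excellent stratification}\label{new}
In \ref{thick}, take now $\mathbf b=(b_1,b_2,\dots)$ and $k_i=k(b_j:j\ne i)$. Choose $\gamma_i\in k[[u_i]]$ transcendental over $k(u_i)$, and put
\[
e_i(b_i)=\gamma_i^p-t^{p-1}\gamma_i,\qquad e_i(b_j)=b_j\quad(j\neq i).
\]

A finite radicial extension of $K$ is contained in the fraction field of $B[s^{1/q},b_1^{1/q},\dots,b_m^{1/q}]$, for some $m$ and some power $q$ of $p$. This ring is regular above $u_iB$ for $i>m$, because its quotient by $u_i^{1/q}$ is a field. By generic flatness and \cite[IV 6.12.4]{EGA}, $B$ is J-2. So Theorem \ref{A} applies to $S=\Spec A$.

However, $b_i$ becomes a $p$-th power in the completion of $B$ at $u_i$. So no non-empty open subset of the divisor $t=0$ is quasi-excellent. The defect is visible in \'etale cohomology: the computation of \ref{ASch}, with $b_i$ in place of $b$, shows that the affine Lefschetz theorem \cite[XV]{ILO} fails above every closed point of $S$.

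\end{document}
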